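\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\HS}{\mathrm{(HS)}}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{resultprime}{Theorem \ref{result}$'$}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the weak order for the stochastic heat equation
driven by impulsive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ solve the linear parabolic equation
\[dX_t+AX_t\,dt=Q^{1/2}\,dZ_t,\quad X_0=x_0\in H,\quad t\in[0,T],\]
where $Z$ is an impulsive cylindrical process whose jump size intensity has
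finite first and second moments. Suppose that $\Tr(A^{-\alpha})<\infty$ and
$A^\beta Q\in L(H)$, with $\alpha>0$ and $\alpha-1<\beta\le\alpha$. Lindner and
Schilling proved that the finite element $\theta$-scheme $(X_h^n)$ has weak error
$O(h^{2\gamma}+(\dt)^\gamma)$ for every $\gamma<1-\alpha+\beta$. We obtain their
theorem from the stronger estimate
\[\E|X_h^N-X_T|_H=O(h^{2\gamma}+(\dt)^\gamma),\]
which needs only the triangle inequality for Poisson integrals and elementary
spectral calculus. It\^o's formula, Kolmogorov equations and Malliavin calculus
are not used.
\end{abstract}

\noindent
{\small\textsl{MSC:} Primary: 60H15, 65M60; Secondary: 60H35, 60G51, 65C30.
\medskip\\
\textsl{Key words and phrases:} Weak order, convergence in mean, stochastic heat
equation, Poisson random measure, finite element, $\theta$-method.}

\section{Introduction}

This note concerns the weak order of a numerical scheme for the stochastic
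partial differential equation
\begin{equation}\label{sde}
dX_t+AX_t\,dt=Q^{1/2}\,dZ_t,\quad X_0=x_0\in H,\quad t\in[0,T].
\end{equation}
The state space is $H=L^2(\cO)$ for a bounded open set $\cO\subset\R^d$, the
model for $A$ is the negative Dirichlet Laplacian, and $Q$ is a covariance
operator. The noise $Z$ consists of compensated impulses which occur at random
times and places, with sizes governed by a measure $\nu$. Finite elements of mesh
size $h$ and a $\theta$-method with step $\dt=T/N$ produce an approximation
$X_h^N$ of $X_T$.

Assume that $\Tr(A^{-\alpha})<\infty$ and $A^\beta Q\in L(H)$, where $\alpha>0$
and $\beta\in(\alpha-1,\alpha]$. For Wiener noise, Debussche and Printems
\cite{DP} established
\begin{equation}\label{order}
|\E\varphi(X_h^N)-\E\varphi(X_T)|\le C\,(h^{2\gamma}+(\dt)^\gamma),
\qquad\gamma<1-\alpha+\beta .
\end{equation}
The main theorem of Lindner and Schilling \cite[Section 6]{LS} asserts
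\eqref{order} for impulsive noise with
$\int\max(|\sigma|,\sigma^2)\,\nu(d\sigma)<\infty$. Their test functions
$\varphi\in C_b^2(H)$ have a Hilbert--Schmidt valued second derivative which is
uniformly continuous on bounded sets. Their proof represents the temporal and the
spatial error by means of It\^o's formula and two backward Kolmogorov equations.

The result has since been generalized in several directions. Kov\'acs, Lindner
and Schilling \cite{KLS} carry the Kolmogorov approach over to square integrable
L\'evy noise. Barth and St\"uwe \cite{BS}, for a spatial discretization, and
Andersson and Lindner \cite{AL1,AL2}, for stable noise and for semilinear
equations, use the duality formula of Poisson Malliavin calculus instead. Chen,
Hong, Lei and Wang \cite{CHLW} combine both methods to treat multiplicative
noise.
\bigskip

We show that neither method is needed for the theorem of \cite{LS}. Under its
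hypotheses, the mean error $\E|X_h^N-X_T|_H$ is already bounded by the right hand
side of \eqref{order} (Theorem~\ref{result}), so that $\varphi$ enters only
through its Lipschitz constant. Indeed, apart from a deterministic term,
$X_h^N-X_T$ is a compensated Poisson integral, and its mean norm is at most twice
the $L^1$-norm of the integrand. One interpolation bounds the Hilbert--Schmidt
norm of the error kernel by $C(h^2+\dt)^\gamma t^{-(1+\gamma)/2}$
(Theorem~\ref{kernel}), and this function of $t$ is integrable. We treat space and
time together, and need neither the auxiliary exponent, nor the case distinction,
nor the finite element estimate in the energy norm used in \cite{LS}. The
estimates for the $\theta$-method, which \cite{LS} quotes from \cite{DP,LeRoux},
are proved in full.

The individual ingredients are known. The $L^1$-norm of the integrand appears in
\cite[Section 6]{LS} once the mean value theorem has been applied to the error
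representation. Our observation is that it bounds the strong error directly, so
that the representation can be dispensed with. Moment inequalities of order
$p\le2$ for Poisson integrals have been used for strong error estimates in
\cite{Haus,AL1}. Splitting off a Hilbert--Schmidt factor by a power of $A$, as in
Lemma~\ref{interpol}, is done in \cite{DP,LS}, and Lemma~\ref{scalar} is a version
of the classical nonsmooth data estimate, cf.\ \cite{LeRoux} and
\cite[Chapter 7]{Thom}.

Sections 2--6 contain the complete proof. The appendix is a supplement: for smooth
$\varphi$ it removes the first moment condition on $\nu$, as \cite{KLS} does, but
by Lindeberg's replacement argument.

\section{Integrals with respect to impulsive noise}

Let $\nu$ be a L\'evy measure on $\R$ and put
$m_p:=\int_\R|\sigma|^p\,\nu(d\sigma)$. We always assume $m_2<\infty$. Let $\pi$
be a Poisson random measure on $[0,T]\times\cO\times\R$ with intensity
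$ds\,d\xi\,\nu(d\sigma)$, and let $\hat\pi$ be its compensated version. With
respect to an orthonormal basis $(e_k)_{k\in\N}$ of $H$, the \emph{impulsive
cylindrical process with jump size intensity $\nu$} has the coordinates
\[Z_t^{(k)}=\int_0^t\int_{\cO\times\R}e_k(\xi)\,\sigma\,\hat\pi(ds,d\xi,d\sigma),\]
see \cite[Chapter 7]{PZ}.

We write $\|\cdot\|$ for the norm of $L(H)$ and $\|\cdot\|_\HS$ for the norm of
the space $L_\HS(H)$ of Hilbert--Schmidt operators. The integral of a
deterministic function $B\in L^2([0,T];L_\HS(H))$ is the $L^2(\Omega;H)$-limit of
the sums $\sum_{k\le n}\int_0^TB(s)e_k\,dZ_s^{(k)}$. In other words,
\begin{equation}\label{integral}
\int_0^TB(s)\,dZ_s=\lim_{n\to\infty}\int_0^T\!\!\int_{\cO\times\R}
\sigma f_n(s,\xi)\,\hat\pi(ds,d\xi,d\sigma),
\qquad f_n(s,\xi):=\sum_{k=1}^ne_k(\xi)\,B(s)e_k .
\end{equation}
The following lemma is the only probabilistic step in the proof.

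\begin{lem}\label{mean}
If $m_1<\infty$, then
\[\E\Big|\int_0^TB(s)\,dZ_s\Big|_H\le2m_1|\cO|^{1/2}\int_0^T\|B(s)\|_\HS\,ds,\]
where $|\cO|$ is the Lebesgue measure of $\cO$.
\end{lem}

\begin{proof}
Orthonormality gives
$\int_\cO|f_n(s,\xi)|_H^2\,d\xi=\sum_{k\le n}|B(s)e_k|_H^2\le\|B(s)\|_\HS^2$. By
the Cauchy--Schwarz inequality on $\cO$,
\[J_n:=\int_0^T\!\!\int_{\cO\times\R}|\sigma f_n(s,\xi)|_H\,ds\,d\xi\,\nu(d\sigma)
\le m_1|\cO|^{1/2}\int_0^T\|B(s)\|_\HS\,ds<\infty .\]
Since $\sigma f_n$ is integrable, its $\hat\pi$-integral is the difference of its
pathwise integrals against $\pi$ and against $ds\,d\xi\,\nu(d\sigma)$. By the
triangle inequality, each of these has mean norm at most $J_n$. Now let
$n\to\infty$ in \eqref{integral}.
\end{proof}

\section{Notation, assumptions and a preliminary result}

The operator $A:D(A)\subset H\to H$ is self-adjoint and strictly positive, with
compact inverse. We denote its eigenvalues by $0<\lambda_1\le\lambda_2\le\dots$
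and fix a corresponding orthonormal eigenbasis $(\tilde e_k)_{k\in\N}$. Since
$\lambda e^{-2t\lambda}\le1/t$ for $\lambda\ge0$, the semigroup $S(t)=e^{-tA}$
satisfies
\begin{equation}\label{smooth}
\|S(t)\|\le1,\qquad\|A^{1/2}S(t)\|\le t^{-1/2},\qquad t>0.
\end{equation}
The operator $Q\in L(H)$ is symmetric and nonnegative.

For $h>0$ let $V_h\subset D(A^{1/2})$ be a finite dimensional space and $P_h$ the
$H$-orthogonal projection onto it. The symmetric positive operator $A_h$ on $V_h$
is defined by $\langle A_hu,v\rangle_H=\langle A^{1/2}u,A^{1/2}v\rangle_H$ for
$u,v\in V_h$, and $S_h(t):=e^{-tA_h}$. In particular,
\begin{equation}\label{energy}
|A^{1/2}v|_H=|A_h^{1/2}v|_H,\qquad v\in V_h.
\end{equation}

\noindent{\bf Assumptions:}
\begin{itemize}
\item There is a constant $\kappa$ such that
\begin{equation}\label{FE}
\|S_h(t)P_h-S(t)\|\le\kappa\,h^2t^{-1},\qquad h>0,\ t>0.
\end{equation}
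\item There are $\alpha>0$ and $\beta\in(\alpha-1,\alpha]$ such that
\begin{equation}\label{AQ}
\Tr(A^{-\alpha})<\infty,\qquad A^\beta Q\in L(H).
\end{equation}
\end{itemize}
Both are among the hypotheses of the theorem in \cite{LS}; \eqref{FE} is the case
$q=2$ of the first of the two finite element assumptions made there. They are in
force from now on. We set
\[\gamma_0:=1-\alpha+\beta\in(0,1].\]
The letter $C$ stands for finite constants which do not depend on $h$, $N$, $n$
and $t$.

\begin{lem}\label{interpol}
Let $0\le\gamma\le\gamma_0$. There is a constant $C$ such that every self-adjoint
$B\in L(H)$ with $A^{1/2}B\in L(H)$ satisfies
\[\|BQ^{1/2}\|_\HS\le C\,\|B\|^\gamma\,\|A^{1/2}B\|^{1-\gamma}.\]
\end{lem}

\begin{proof}
As $\gamma-1-\beta=\gamma-\gamma_0-\alpha$, we have
\[\|Q^{1/2}A^{(\gamma-1)/2}\|_\HS^2
=\sum_{k=1}^\infty\lambda_k^{\gamma-1-\beta}
\langle A^\beta Q\tilde e_k,\tilde e_k\rangle_H
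\le\lambda_1^{\gamma-\gamma_0}\|A^\beta Q\|\Tr(A^{-\alpha})<\infty.\]
Passing to the adjoint, we get
$\|BQ^{1/2}\|_\HS=\|Q^{1/2}B\|_\HS\le C\|A^{(1-\gamma)/2}B\|$. H\"older's
inequality in the basis $(\tilde e_k)$ shows that
$|A^{(1-\gamma)/2}y|_H\le|y|_H^\gamma\,|A^{1/2}y|_H^{1-\gamma}$ for
$y\in D(A^{1/2})$. Apply this to $y=Bx$ with $|x|_H\le1$.
\end{proof}

With $\gamma=\gamma_0$, the lemma and \eqref{smooth} give
$\|S(t)Q^{1/2}\|_\HS^2\le Ct^{\gamma_0-1}$, which is integrable on $(0,T]$. Hence
the mild solution of \eqref{sde},
\begin{equation}\label{mild}
X_t=S(t)x_0+\int_0^tS(t-s)Q^{1/2}\,dZ_s,
\end{equation}
is well defined.

\section{Approximation scheme}

Fix $\theta\in(1/2,1]$. For $N\ge1$ let $\dt=T/N$ and $t_n=n\dt$. The scheme of
\cite{DP,LS} starts from $X_h^0=P_hx_0$ and determines $X_h^{n+1}\in V_h$ by
\[X_h^{n+1}-X_h^n+\dt\,A_h\big(\theta X_h^{n+1}+(1-\theta)X_h^n\big)
=\int_{t_n}^{t_{n+1}}P_hQ^{1/2}\,dZ_s .\]
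In terms of the rational functions
\[r(z):=\frac{1-(1-\theta)z}{1+\theta z},\qquad
g_n(z):=\frac{r(z)^{n-1}}{1+\theta z},\qquad z\ge0,\ n\ge1,\]
iteration gives
\begin{equation}\label{discr}
X_h^N=r(\dt A_h)^NP_hx_0
+\sum_{k=0}^{N-1}\int_{t_k}^{t_{k+1}}g_{N-k}(\dt A_h)P_hQ^{1/2}\,dZ_s .
\end{equation}
We introduce the following self-adjoint operators on $H$:
\begin{gather*}
\tilde S(t):=g_n(\dt A_h)P_h\quad\text{for }t\in(t_{n-1},t_n],\ n=1,\dots,N,\\
E(t):=\tilde S(t)-S(t),\qquad E_0:=r(\dt A_h)^NP_h-S(T).
\end{gather*}
The sum in \eqref{discr} equals $\int_0^T\tilde S(T-s)Q^{1/2}\,dZ_s$. Subtracting
\eqref{mild}, we find
\begin{equation}\label{error}
X_h^N-X_T=E_0x_0+\int_0^TE(T-s)Q^{1/2}\,dZ_s .
\end{equation}

\section{Deterministic error estimate}

In this section we bound the two operators which occur in \eqref{error}. All we
need to know about the $\theta$-method is contained in a scalar inequality.

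\begin{lem}\label{scalar}
For all $z\ge0$, $n\ge1$ and $u\in[n-1,n]$ we have $|r(z)|\le1$ and
\[|r(z)^n-e^{-nz}|+|g_n(z)-e^{-uz}|+z\,g_n(z)^2\le\frac Cn,\]
where $C$ depends only on $\theta$.
\end{lem}

\begin{proof}
Put $w:=z/(1+\theta z)$, $c:=2\theta-1\in(0,1]$ and $\rho:=e^{-cw}$. Omitting the
argument $z$, we have
\[r=1-w,\qquad g_n=(1-\theta w)\,r^{n-1},\qquad
\tfrac12\min(z,1)\le w\le\min(z,1/\theta).\]
From $(1+c)w=2\theta w\le2$ we get $|r|\le1-cw\le\rho\le1$, and clearly
$e^{-z}\le\rho$. Since $cw\le2$,
\begin{equation}\label{decay}
w^j\rho^{n-1}\le e^2\,w^je^{-cnw}\le Cn^{-j},\qquad j=1,2.
\end{equation}
The number $r-e^{-z}$ is the difference of $z-w=\theta zw$ and $e^{-z}-1+z$,
which both lie in $[0,z^2]$. Hence $|r-e^{-z}|\le\min(z^2,2)\le8w^2$. It follows
that
\begin{align*}
|r^n-e^{-nz}|&\le n\rho^{n-1}|r-e^{-z}|\le8n\,w^2\rho^{n-1},\\
|g_n-r^n|&=(1-\theta)\,w\,|r|^{n-1}\le w\rho^{n-1},\\
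|e^{-uz}-e^{-nz}|&\le e^{-(n-1)z}(1-e^{-z})\le2w\rho^{n-1},\\
z\,g_n^2&=w(1-\theta w)\,r^{2(n-1)}\le w\rho^{n-1}.
\end{align*}
By \eqref{decay}, each of the four bounds is at most $C/n$, and the first three
together control $|g_n-e^{-uz}|$.
\end{proof}

\begin{thm}\label{kernel}
Let $0\le\gamma\le\gamma_0$ and $\eps:=h^2+\dt$. Then, for all $t\in(0,T]$,
\[\|E_0\|\le C\eps^\gamma,\qquad
\|E(t)Q^{1/2}\|_\HS\le C\eps^\gamma\,t^{-(1+\gamma)/2}.\]
\end{thm}

\begin{proof}
Let $t\in(t_{n-1},t_n]$, so that $1/n\le\dt/t$. We apply Lemma~\ref{scalar} with
$u=t/\dt$ to the eigenvalues $z$ of $\dt A_h$. In view of \eqref{energy}, this
gives
\begin{equation}\label{dsmooth}
\|\tilde S(t)\|\le1,\qquad
\|A^{1/2}\tilde S(t)\|^2\le\frac C{n\dt}\le\frac Ct,\qquad
\|\tilde S(t)-S_h(t)P_h\|\le\frac Cn\le\frac{C\dt}t .
\end{equation}
Together with \eqref{smooth} and \eqref{FE} we obtain
\[\|E(t)\|\le\min(2,C\eps/t)\le C(\eps/t)^\gamma,\qquad
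\|A^{1/2}E(t)\|\le Ct^{-1/2},\]
and Lemma~\ref{interpol} yields
\[\|E(t)Q^{1/2}\|_\HS\le C(\eps/t)^\gamma\,t^{-(1-\gamma)/2}
=C\eps^\gamma\,t^{-(1+\gamma)/2}.\]
In the same way, \eqref{FE} and the bounds for $|r|$ and $|r^N-e^{-Nz}|$ show that
$\|E_0\|\le\min(2,C\eps/T)\le C\eps^\gamma$.
\end{proof}

\section{Weak order of convergence}

We now add the first moment condition on the jump size intensity.

\begin{thm}\label{result}
Assume \eqref{FE}, \eqref{AQ} and
\[\int_\R\max(|\sigma|,\sigma^2)\,\nu(d\sigma)<\infty .\]
Let $T>0$, $\theta\in(1/2,1]$ and $0\le\gamma<1-\alpha+\beta$. If $\beta<\alpha$,
the value $\gamma=1-\alpha+\beta$ is also allowed. Then there is a constant $C$,
depending on $x_0$ only through $|x_0|_H$, such that for all $h>0$ and $N\ge1$
\[\E|X_h^N-X_T|_H\le C\,(h^{2\gamma}+(\dt)^\gamma).\]
Consequently, for every Lipschitz function $\varphi:H\to\R$,
\[|\E\varphi(X_h^N)-\E\varphi(X_T)|
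\le C\operatorname{Lip}(\varphi)\,(h^{2\gamma}+(\dt)^\gamma).\]
\end{thm}

\begin{proof}
By \eqref{error}, Lemma~\ref{mean} and Theorem~\ref{kernel},
\begin{align*}
\E|X_h^N-X_T|_H
&\le\|E_0\|\,|x_0|_H+2m_1|\cO|^{1/2}\int_0^T\|E(t)Q^{1/2}\|_\HS\,dt\\
&\le C\eps^\gamma\Big(|x_0|_H+\int_0^Tt^{-(1+\gamma)/2}\,dt\Big).
\end{align*}
The last integral is finite because $\gamma<1$, and
$\eps^\gamma\le h^{2\gamma}+(\dt)^\gamma$. The second assertion follows from
$|\varphi(x)-\varphi(y)|\le\operatorname{Lip}(\varphi)\,|x-y|_H$.
\end{proof}

\begin{rem}
(i) Every $\varphi\in C_b^2(H)$ is Lipschitz, so Theorem~\ref{result} contains the
theorem of \cite[Section 6]{LS}. That theorem formally includes $\gamma<0$. As it
assumes $\dt\le1$, we then have $(\dt)^\gamma\ge1$, and the claim follows from the
case $\gamma=0$.

(ii) The majorant $t^{-(1+\gamma)/2}$ is integrable but not square integrable.
Thus the argument does not give the same order in mean square. Nor does it apply
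to Wiener noise, for which Lemma~\ref{mean} has no counterpart.
\end{rem}

\appendix
\section{Extension to the case
$\int_{\{|\sigma|\le1\}}|\sigma|\,\nu(d\sigma)=\infty$}

Without the first moment we lose Lemma~\ref{mean}. For smooth test functions we
can instead exchange the contributions of the time steps one at a time, as in
Lindeberg's proof of the central limit theorem \cite{Lind}. Estimates of the
following kind are known from \cite{KLS,AL2} for the implicit Euler method; the
point here is the proof. We write $\|\cdot\|_2$ for the norm of $L^2(\Omega;H)$.
By \eqref{integral} and the isometry for $\hat\pi$-integrals,
\begin{equation}\label{iso}
\Big\|\int_0^TB(s)\,dZ_s\Big\|_2^2=m_2\int_0^T\|B(s)\|_\HS^2\,ds .
\end{equation}

\begin{resultprime}
Assume \eqref{FE}, \eqref{AQ} and $m_2<\infty$. Let $\varphi\in C^1(H)$ have a
Lipschitz continuous derivative. Then \eqref{order} holds for
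$0\le\gamma<1-\alpha+\beta$, with $C$ independent of $h$ and $N$.
\end{resultprime}

\begin{proof}
Let $U,Y,\tilde Y\in L^2(\Omega;H)$, where $(Y,\tilde Y)$ is centred and
independent of $U$. Then $\E\langle D\varphi(U),\tilde Y-Y\rangle_H=0$, and so
\begin{align}
|\E\varphi(U+\tilde Y)-\E\varphi(U+Y)|
&=\Big|\E\int_0^1\big\langle D\varphi\big(U+(1-\tau)Y+\tau\tilde Y\big)
-D\varphi(U),\,\tilde Y-Y\big\rangle_H\,d\tau\Big|\notag\\
&\le\operatorname{Lip}(D\varphi)\,\big(\|Y\|_2+\|\tilde Y\|_2\big)\,
\|\tilde Y-Y\|_2 .\label{swap}
\end{align}
For $n=1,\dots,N$ let $Y_n:=\int_{T-t_n}^{T-t_{n-1}}S(T-s)Q^{1/2}\,dZ_s$, and
define $\tilde Y_n$ likewise with $\tilde S$ in place of $S$. The pairs
$(Y_n,\tilde Y_n)$ are centred and independent. We claim that
\begin{equation}\label{blocks}
\|Y_n\|_2^2+\|\tilde Y_n\|_2^2\le C\dt\,t_n^{\gamma_0-1},\qquad
\|\tilde Y_n-Y_n\|_2^2\le C\eps^{2\gamma}\dt\,t_n^{-1-\gamma}.
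\end{equation}
Indeed, Lemma~\ref{interpol}, \eqref{smooth} and \eqref{dsmooth} give
$\|S(t)Q^{1/2}\|_\HS^2+\|\tilde S(t)Q^{1/2}\|_\HS^2\le Ct^{\gamma_0-1}$. For
$n\ge2$ we have $t_{n-1}\ge t_n/2$, so \eqref{blocks} follows from this bound,
Theorem~\ref{kernel} and \eqref{iso}. For $n=1$ the first inequality follows by
integrating $t^{\gamma_0-1}$. It implies the second one, because
$(\dt)^{\gamma_0}\le C(\dt)^\gamma\le C\eps^{2\gamma}(\dt)^{-\gamma}$.

Apply \eqref{swap} to $(Y_n,\tilde Y_n)$ and
$U=S(T)x_0+\sum_{j<n}\tilde Y_j+\sum_{j>n}Y_j$. The differences telescope, and we
get
\[|\E\varphi(X_h^N-E_0x_0)-\E\varphi(X_T)|
\le C\eps^\gamma\sum_{n=1}^N\dt\,t_n^{-1+(\gamma_0-\gamma)/2}
\le C\eps^\gamma\int_0^Tt^{-1+(\gamma_0-\gamma)/2}\,dt\le C\eps^\gamma .\]
Finally, $D\varphi$ grows at most linearly, $\|E_0\|\le2$, and $\|X_h^N\|_2\le C$
by \eqref{blocks} and independence. Hence
$|\E\varphi(X_h^N)-\E\varphi(X_h^N-E_0x_0)|\le C|E_0x_0|_H\le C\eps^\gamma$.
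\end{proof}

\begin{rem}
Of the noise, this proof uses only \eqref{iso} and the fact that integrals over
disjoint time intervals are centred and independent. It therefore also applies to
a cylindrical Wiener process $W$, as in \cite{DP}, and to the mixed noise
$Q_0^{1/2}\,dW_t+Q_1^{1/2}\,dZ_t$ discussed in \cite{LS}, with $W$ and $Z$
independent and $Q_0$, $Q_1$ as in \eqref{AQ}.
\end{rem}

\end{document}
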